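\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\dimH}{\dim_{\mathrm{H}}}

\title{A short proof that prevalent continuous functions have graphs of Hausdorff dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Fraser and Hyde that a prevalent function in $C[0,1]$ has a graph of Hausdorff dimension 2. The stochastic processes of the earlier proofs are replaced by the multiples of a single function, so the property is in fact 1-prevalent. The same argument covers $C[0,1]^d$ and the horizon problem.
\end{abstract}

\section{Introduction}

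This note concerns the size of the graph of a generic continuous function. Write $C[0,1]^d$ for the Banach space of continuous real functions on $[0,1]^d$ with the supremum norm,
\[
G_f = \big\{ (x,f(x)) \mid x \in [0,1]^d \big\}
\]
for the graph of $f$, and $\dimH$ for Hausdorff dimension.

\subsection{Prevalence}

We use the notion of genericity due to Christensen \cite{christ} and to Hunt, Sauer and Yorke \cite{HSY}, in the form adopted in \cite{FH}.

\begin{defn}
A subset of a Banach space $X$ is \emph{prevalent} if it contains a Borel set $A$ for which there are a Borel measure $\mu$ and a compact set $K$ with $0<\mu(K)<\infty$ and $\mu\big(X \setminus (A+f)\big)=0$ for every $f \in X$.

It is \emph{1-prevalent} if it contains a Borel set $A$ for which there is a $\psi \in X$ such that, for every $f \in X$, we have $f+t\psi \in A$ for Lebesgue almost all $t \in \mathbb{R}$.
\end{defn}

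A 1-prevalent set is prevalent: take $K=\{t\psi \mid 0 \leq t \leq 1\}$ and let $\mu$ be the image of Lebesgue measure on $[0,1]$ under $t \mapsto t\psi$.

\subsection{History}

In the sense of Baire category, a typical $f \in C[0,1]$ has $\dimH G_f=1$ \cite{MW}. For prevalent $f$, the value 2 was obtained first for packing dimension \cite{mcclure}, then for lower box dimension (see \cite{FF, GJ}), and then by Fraser and Hyde \cite{FH} for Hausdorff dimension. They built a random function from independent labels on the construction intervals of a fat Cantor set.

The shortest proof we know of is that of Bayart and Heurteaux \cite{BH}, who use fractional Brownian motions with Hurst parameters tending to 0; see also \cite{PS}. Balka, Darji and Elekes \cite{BDE} deduced the theorem from a study of level sets, and Balka \cite[Section 5]{balka} reproved their version by the method of \cite{FH}. These papers treat general compact domains, which we do not.

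Each of these proofs constructs a measure on an infinite dimensional family of functions. Fraser and Hyde asked whether a line of functions would do \cite[Question 2.4]{FH2}. They showed that it does for the dimension of the \emph{image} of $f$, by averaging energies over $t$ as in Kaufman's proof of the projection theorem \cite{kaufman}. For H\"older functions, finite dimensional families are used in \cite{ABK}.

We borrow the averaging step from \cite{kaufman, FH2}, and two observations make it work for graphs. First, the energy of a graph is bounded by an integral with a product kernel, to which this step applies unchanged. Second, by Lusin's theorem it is enough to find one \emph{measurable} function for which this integral is finite, and
\[
0.x_1x_2x_3\ldots \ \longmapsto \ 0.x_1x_4x_9\ldots \qquad \text{(in binary)}
\]
is such a function. Defining functions through digits is an old device, for which we claim no novelty; compare \cite[Section 3]{balka} and the function with a two dimensional graph in \cite{EL}.

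The resulting proof needs no stochastic process, no Cantor set construction and no compactness argument in $C[0,1]$. It also avoids the theorem of Mattila and Mauldin \cite{MM}, which is used for measurability in \cite{FH, balka}. Besides basic measure theory, it quotes only the textbook energy criterion, Theorem \ref{potential} below.

\section{Results}

\subsection{Prevalent Hausdorff dimension}

We prove the main theorem of \cite{FH} in the following stronger form.

\begin{thm} \label{main}
The set
\[
\{ f \in C[0,1] \mid \dimH G_f = 2 \}
\]
is 1-prevalent, and hence prevalent, in $C[0,1]$.
\end{thm}

The whole proof is contained in Sections \ref{prelim} and \ref{mainproof}. It extends directly to cubes, and so answers \cite[Question 2.4]{FH2} for these domains.

\begin{thm} \label{higher}
For every $d \in \mathbb{N}$, the set $\{ f \in C[0,1]^d \mid \dimH G_f = d+1 \}$ is 1-prevalent in $C[0,1]^d$.
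\end{thm}

\subsection{The horizon problem}

The \emph{horizon} of $f \in C[0,1]^2$ is the function $H(f) \in C[0,1]$ given by $H(f)(x)=\max_{y} f(x,y)$. The remaining theorem of \cite{FH} is strengthened in the same way.

\begin{cor} \label{horizon}
The set of $f \in C[0,1]^2$ with $\dimH G_f=3$ and $\dimH G_{H(f)}=2$ is 1-prevalent.
\end{cor}

\section{Preliminary results and notation} \label{prelim}

Throughout, $0<s<1$ and $0^{-s}=\infty$. All integrands are non-negative and Borel, so Tonelli's theorem allows us to integrate in any order.

\subsection{Potential theoretic approach}

We use the following standard criterion \cite[Theorem 4.13]{falconer}.

\begin{thm} \label{potential}
Let $\sigma>0$. If a Borel set $F \subset \mathbb{R}^n$ carries a non-zero finite Borel measure $\nu$ whose \emph{$\sigma$-energy} $\iint |z-w|^{-\sigma} \, d\nu(z) \, d\nu(w)$ is finite, then $\dimH F \geq \sigma$.
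\end{thm}

The integral of $|t|^{-s}$ over any interval of length 1 is at most its integral over $[-1,1]$, which is $C_s = 2/(1-s)$. Hence
\begin{equation} \label{basic}
\int_0^1 \frac{dt}{|a+bt|^s} \leq \frac{C_s}{|b|^s} \qquad \text{for all } a,b \in \mathbb{R}.
\end{equation}

\subsection{The functions $g$ and $\psi$ and the set $E$}

For $x \in [0,1)$ let $x=\sum_{k \geq 1} x_k 2^{-k}$ be the binary expansion that does not end in a string of 1s, and put
\[
g(x) = \sum_{k=1}^\infty x_{k^2} \, 2^{-k}, \qquad g(1)=0.
\]
This is a Borel function. By Lusin's theorem \cite[Theorem 2.24]{rudin}, a real Borel function on $[0,1]$ agrees with some continuous function outside a set of arbitrarily small measure. So we may fix $\psi \in C[0,1]$ such that the Borel set
\[
E = \{x \in [0,1] \mid \psi(x)=g(x)\}
\]
has positive Lebesgue measure. For a Borel function $h \colon [0,1] \to \mathbb{R}$ let
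\[
J_s(h) = \int_E \int_E \frac{dy \, dx}{|x-y|^s \, |h(x)-h(y)|^s}.
\]

\section{Proofs}

\subsection{Proof of Theorem \ref{main}} \label{mainproof}

We apply (\ref{basic}) twice, first to the digits of a point and then to the multiples of $\psi$.

\begin{lma} \label{digits}
We have $J_s(g)<\infty$.
\end{lma}

\begin{proof}
Fix $x \in [0,1]$. On a dyadic interval $I \subset [0,1)$ of length $2^{-n}$, the first $n$ digits of $y$ are constant, and the others are independent fair bits under normalised Lebesgue measure. Thus the first $m=\lfloor \sqrt{n} \rfloor$ digits in the series for $g(y)$ are constant, and the others are independent fair bits. This says that $g(y)$ is uniformly distributed on an interval $[a,a+2^{-m}]$, so by (\ref{basic})
\[
\int_I \frac{dy}{|g(y)-g(x)|^s} = 2^{-n} \int_0^1 \frac{dt}{|a-g(x)+2^{-m}t|^s} \leq C_s \, 2^{\sqrt{n}-n}.
\]
The points $y \in [0,1)$ with $2^{-n-1}<|x-y| \leq 2^{-n}$ lie in at most three such intervals. Therefore
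\[
\int_0^1 \frac{dy}{|x-y|^s \, |g(x)-g(y)|^s} \leq 3C_s \sum_{n=0}^\infty 2^{(n+1)s} \, 2^{\sqrt{n}-n}.
\]
The series converges because $s<1$, and it does not depend on $x$.
\end{proof}

\begin{lma} \label{key}
Let $f \in C[0,1]$. Then $J_s(f+t\psi)<\infty$ for almost all $t \in \mathbb{R}$.
\end{lma}

\begin{proof}
Since $\psi=g$ on $E$, inequality (\ref{basic}) with $a=f(x)-f(y)$ and $b=g(x)-g(y)$ gives
\[
\int_0^1 J_s(f+t\psi) \, dt \leq C_s \, J_s(g) < \infty.
\]
This proves the claim for almost all $t \in [0,1]$. Now replace $f$ by $f+k\psi$ for $k \in \mathbb{Z}$.
\end{proof}

To finish the proof, let
\[
A = \{ h \in C[0,1] \mid J_s(h)<\infty \text{ for every rational } s \in (0,1) \}.
\]
By Fatou's lemma each $J_s$ is lower semicontinuous on $C[0,1]$, so $A$ is Borel. By Lemma \ref{key}, for every $f \in C[0,1]$ we have $f+t\psi \in A$ for almost all $t$. Hence $A$ is 1-prevalent.

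Let $h \in A$, and let $\nu$ be the image of Lebesgue measure on $E$ under $x \mapsto (x,h(x))$. The distance from $(x,h(x))$ to $(y,h(y))$ is at least $|x-y|$ and at least $|h(x)-h(y)|$, so the $2s$-energy of $\nu$ is at most $J_s(h)$. Theorem \ref{potential} gives $\dimH G_h \geq 2s$ for every rational $s \in (0,1)$. Since $G_h \subset \mathbb{R}^2$, we conclude that $\dimH G_h=2$. \hfill $\square$

\subsection{Proof of Theorem \ref{higher}} \label{higherproof}

In this section subscripts on points denote coordinates. Let $\psi_d(x)=\psi(x_1)$ and $E_d=E \times [0,1]^{d-1}$, and for $h \in C[0,1]^d$ put
\[
J_{s,d}(h) = \int_{E_d} \int_{E_d} \frac{dy \, dx}{|x_1-y_1|^s \cdots |x_d-y_d|^s \, |h(x)-h(y)|^s}.
\]
Applying (\ref{basic}) to $t$, and then to each of $y_2, \dots, y_d$, gives
\[
\int_0^1 J_{s,d}(f+t\psi_d) \, dt \leq C_s^{\,d} \, J_s(g) < \infty
\]
for every $f \in C[0,1]^d$. As before, the set $A_d$ on which $J_{s,d}$ is finite for all rational $s \in (0,1)$ is Borel, and it contains $f+t\psi_d$ for almost all $t \in \mathbb{R}$. Finally, $J_{s,d}(h)$ bounds the $(d+1)s$-energy of the lift to $G_h$ of Lebesgue measure on $E_d$. So $\dimH G_h=d+1$ for all $h \in A_d$, by Theorem \ref{potential}. \hfill $\square$

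\subsection{Proof of Corollary \ref{horizon}}

We follow \cite[Section 4.3]{FH}. The map $H$ is 1-Lipschitz, so $B=A_2 \cap H^{-1}(A)$ is Borel, and every member of $B$ has the two required dimensions. Since $\psi_2$ does not depend on its second variable, $H(f+t\psi_2)=H(f)+t\psi$. By Sections \ref{mainproof} and \ref{higherproof}, for every $f \in C[0,1]^2$ we therefore have $f+t\psi_2 \in B$ for almost all $t$. \hfill $\square$

\end{document}
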